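\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\charfn}{\mathbf{1}}
\newcommand{\innerprod}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\elwt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[Unconditional uniqueness and the optimal range for DKG]{Unconditional uniqueness and the optimal subcritical range for the Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We settle local existence and uniqueness for the Dirac-Klein-Gordon (DKG) system in $1+3$ dimensions in all the spaces $H^s \times H^r \times H^{r-1}$ above scaling, that is, for $s>0$ and $r>1/2$. A distribution solution which is bounded in such a space is determined by its data. Solutions exist for all data if and only if $\abs{r-s-1/2} \le \min(s,1/2)$ and $(s,r) \neq (1/2,3/2)$, and they then depend analytically on the data. The proofs combine the null structure of the system with a scale of angularly localized norms running from $L^\infty_t L^1_x$ to $L^1_t L^\infty_x$. One half of the scale gives existence, and the other half gives uniqueness.
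\end{abstract}

\maketitle

\section{Introduction}

With the coupling constant scaled to one, the Dirac-Klein-Gordon (DKG) system on $\R^{1+3}$ is
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
  &-i \left( \partial_t + \alpha \cdot \nabla \right) \psi + M\beta\psi = \phi\beta\psi,
  \\
  &\left( \partial_t^2 - \Delta + m^2 \right) \phi = \innerprod{\beta\psi}{\psi}.
\end{aligned}
\right.
\end{equation}
Here $\psi$ takes values in $\C^4$, $\phi$ is real, $M,m \ge 0$, and $\innerprod{\cdot}{\cdot}$ is the inner product of $\C^4$. The Dirac matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ are hermitian, anticommute in pairs, and have square $I$. We prescribe data
\begin{equation}\label{Data}
  (\psi,\phi,\partial_t\phi)\big\vert_{t=0} \in E^{s,r} \equiv H^s \times H^r \times H^{r-1}.
\end{equation}
The scaling of the massless system singles out the exponents $s=0$ and $r=1/2$, and we call $(s,r)$ \emph{subcritical} if $s>0$ and $r>1/2$.

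After work by Beals and Bezard \cite{BB}, Bournaveas \cite{Bou}, and Fang and Grillakis \cite{FG}, local well-posedness (LWP) was brought arbitrarily close to scaling by D'Ancona, Foschi and Selberg \cite{DFS}. They discovered that, by duality, a single null form governs both equations, and proved LWP for $(s,r) = (\varepsilon,1/2+\varepsilon)$, $\varepsilon>0$. Tesfahun \cite{Tes} extended their theorem to the region
\begin{equation}\label{TesRange}
  \max\left( \frac12+\frac s3, \, \frac13+\frac{2s}3, \, s \right) < r < \min\left( \frac12+2s, \, 1+s \right),
\end{equation}
which is still the largest known range (see the recent account in \cite{Borges}). For small data there are also global results, by Bejenaru and Herr \cite{BH} in the spaces of \cite{DFS}, and by Wang \cite{Wang} and Candy and Herr \cite{CH} in critical spaces with additional angular regularity.

This leaves two questions about subcritical data. The first is the true range of exponents. The counterexamples in \cite{Tes} only show that $X^{s,b}$ estimates fail, and they say nothing about the area between the lower boundary of \eqref{TesRange} and the broken line $r = \max(1/2,s)$. The second question is uniqueness, which \cite{DFS,Tes} obtain only in the $X^{s,b}$ spaces used for the iteration. One would like it to be \emph{unconditional} in the sense of Kato \cite{Kato}, that is, valid for all solutions which remain in the data space. Such results are known for certain wave equations and for the Maxwell-Dirac system in the energy class \cite{Zhou,MN}, and for DKG in $1+2$ dimensions in the charge class \cite{ST}, which there lies half a derivative above scaling. We know of no such result for \eqref{DKG} near the scaling exponents.

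We answer both questions. By a \emph{solution in $E^{s,r}$} on $[0,T]$ we mean a distribution solution of \eqref{DKG} with $(\psi,\phi,\partial_t\phi) \in L^\infty((0,T);E^{s,r})$. For subcritical exponents the equations make sense in this class and imply weak continuity in time, so \eqref{Data} is meaningful. Let $\mathcal R$ be the set of subcritical $(s,r)$ such that
\begin{equation}\label{Range}
  s \le r \le \min\left( \frac12+2s, \, 1+s \right), \qquad (s,r) \neq \left( \frac12,\frac32 \right).
\end{equation}

\begin{theorem}\label{Thm1}
Let $(s,r) \in \mathcal R$. For every ball in $E^{s,r}$ there is a $T>0$ such that all data in the ball have a solution in $C([0,T];E^{s,r})$. The solution is a real analytic function of the data.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $s>0$ and $r>1/2$. Two solutions in $E^{s,r}$ with the same data coincide on their common interval of existence.
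\end{theorem}

\begin{theorem}\label{Thm3}
Let $s>0$, $r>1/2$ and $(s,r) \notin \mathcal R$. Then there are arbitrarily small data in $E^{s,r}$ which have no solution in $E^{s,r}$ on any interval $[0,T]$, $T>0$.
\end{theorem}

In particular, the main theorem of \cite{DFS} holds unconditionally for every $\varepsilon>0$. As for the exponents which are not subcritical, we show that the flow map fails to be $C^2$ at the origin, except possibly on the segment $r=1/2$, $0 \le s < 1/2$; see Remark \ref{RemC2}. That segment, which contains the scale invariant point, is not decided here, since our estimates lose small powers of the frequency.

Both Theorem \ref{Thm1} and Theorem \ref{Thm2} hinge on one interaction, in which two nearly parallel waves of high frequency meet a spinor of low frequency lying far from the light cone. If the latter is measured in $L^2_{t,x}$, as it is in any $X^{s,b}$ norm, nothing is gained from the ratio of the frequencies. We therefore embed $L^2_{t,x}$ in a scale of norms on angular sectors. Moving toward $L^1_tL^\infty_x$ produces a gain when the low frequency is an input, and this yields the range $\mathcal R$. Moving toward $L^\infty_tL^1_x$ produces a gain when it is the output. That gain lets us recover the dispersive estimates of an arbitrary solution, by induction on the length of frequency dependent time intervals.

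The null structure and its use through duality are taken from \cite{DFS}. Angularly localized $L^1_tL^\infty_x$ norms were used in higher dimensions by Sterbenz \cite{St} and by Krieger, Sterbenz and Tataru \cite{KST}, and an auxiliary modulation norm for DKG appears in \cite{CH}. Frequency dependent time intervals are familiar from \cite{KoTz,IKT}. The deduction of ill-posedness from one term of a power series is in the spirit of \cite{BT}.

\section{Preliminaries}

Let $D = \nabla/i$ and $\elwt{\xi} = (1+\abs{\xi}^2)^{1/2}$. Implicit constants may depend on the masses and on the exponents. The letter $\delta$ denotes a positive number which may be taken as small as we please.

We replace $\phi$ by $v = \elwt{D}^{1/2}\phi + i\elwt{D}^{-1/2}\partial_t\phi$, and $r$ by $\rho = r-1/2$. For $u = (\psi,v)$, the Cauchy problem is equivalent to
\begin{equation}\label{Sys}
  \left( -i\partial_t + \Omega(D) \right) u = \mathcal N(u,u) + \mathcal L u, \qquad u(0) = f \in H^s \times H^\rho,
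\end{equation}
where $\Omega(\xi)$ acts as $\alpha\cdot\xi + M\beta$ on spinors and as $\elwt{\xi}$ on scalars, and
\begin{gather*}
  \mathcal N(u,u') = \left( \bigl( \elwt{D}^{-1/2} \re v \bigr) \beta\psi', \; \elwt{D}^{-1/2} \innerprod{\beta\psi}{\psi'} \right),
  \\
  \mathcal L u = \left( 0, \; (1-m^2)\elwt{D}^{-1} \re v \right).
\end{gather*}
We write $N$ for either component of $\mathcal N$, regarded as a real bilinear function of the two fields which occur in it. For subcritical exponents, the inequalities in \eqref{Range} become $\abs{\rho-s} \le \min(s,1/2)$. The free propagator is $U(t) = e^{-it\Omega(D)}$. All the definitions below apply to spinors and scalars alike.

Fix a real, even $\varphi \in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Frequencies $\lambda,\mu$ and modulations $d$ are dyadic numbers $\ge 1$. Set $P_1 = \varphi(\abs{D})$ and $P_\lambda = \varphi(\abs{D}/\lambda) - \varphi(2\abs{D}/\lambda)$ for $\lambda \ge 2$. Define spacetime multipliers, with $\tau$ dual to $t$, by
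$$
  Q_{\le d} = \varphi\left( \frac{\tau+\Omega(\xi)}{d} \right), \qquad
  Q_d = Q_{\le d} - Q_{\le d/2}, \qquad
  R_d = \bigl( \tau+\Omega(\xi) \bigr)^{-1} Q_d.
$$
For $g \in C_c^\infty(\R)$ and $\widehat k = g$ we have
\begin{equation}\label{Average}
  g\left( \frac{\tau+\Omega}{d} \right) u(t) = d \int k(d \cdot t') \, U(t') u(t-t') \, dt'.
\end{equation}

If $d<\lambda$, we attach to the pair $(\lambda,d)$ multipliers $P_\kappa$, given by a smooth partition of unity in $\xi/\abs{\xi}$ subordinate to boundedly overlapping caps $\kappa$ of radius $\approx (d/\lambda)^{1/2}$. We take this family to be invariant under $\xi \mapsto -\xi$. If $d \ge \lambda$, the family consists of the identity alone. In both cases the sector carrying $P_\kappa P_\lambda$ has volume $O(\lambda^2 d)$. Put
\begin{equation}\label{CapNorm}
  [f]_p = \Bigl( \sum_\kappa \norm{P_\kappa f}_{L^p(\R^3)}^2 \Bigr)^{1/2}.
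\end{equation}

\begin{definition}
A field $u$ is a \emph{piece of type $(\lambda,d)$} if its spatial frequencies lie in the support of $P_\lambda$ and $Q_{\le Cd}u = u$, where $C$ is a fixed constant. For $\abs{\sigma} \le 1/2$ we then set
$$
  \norm{u}_\sigma = d^{1/2} \lambda^{-2\sigma} \bigl\Vert [u(t)]_p \bigr\Vert_{L^q_t}, \qquad \frac1q = \frac12+\sigma, \quad \frac1p = \frac12-\sigma,
$$
and $\norm{u}_e = \norm{u}_{L^\infty_t L^2_x}$.
\end{definition}

Thus $\norm{u}_0 \approx d^{1/2}\norm{u}_{L^2_{t,x}}$ is the usual $X^{0,1/2}$ norm of a dyadic block.

\begin{definition}
Let $0 \le \sigma \le 1/2$, and let $T \le 1$ be a power of $2$. Write $u_{\lambda,d} = P_\lambda Q_d u$ for $d>1/T$, and $u_{\lambda,d} = P_\lambda Q_{\le d} u$ for $d=1/T$. With $d$ ranging over $d \ge 1/T$, the spaces $X^s$ and $Y^s$ are given by
\begin{align*}
  \norm{u}_{X^s}^2 &= \sum_\lambda \lambda^{2s} \Bigl( \sum_d \norm{u_{\lambda,d}}_0 + \sup_d \norm{u_{\lambda,d}}_\sigma \Bigr)^2,
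  \\
  \norm{F}_{Y^s}^2 &= \sum_\lambda \lambda^{2s} \Bigl( \sum_d d^{-1}\norm{F_{\lambda,d}}_0 + \sup_d d^{-1}\norm{F_{\lambda,d}}_\sigma \Bigr)^2.
\end{align*}
The space $Y^s_0$ is defined like $Y^s$, but without the supremum.
\end{definition}

All estimates will be uniform in $T$.

\section{Null structure}

As observed in \cite{DFS}, pairing either component of $\mathcal N$ with a test function leads to the same trilinear form, namely
$$
  I(u_0,u_1,u_2) = \iint \bigl( \elwt{D}^{-1/2} u_0 \bigr) \innerprod{\beta u_1}{u_2} \, dx \, dt,
$$
possibly with the scalar $u_0$ conjugated. What follows is valid with or without the conjugation.

Let $u_j$ be a piece of type $(\lambda_j,d_j)$. Choose a permutation $(a,b,c)$ of $(0,1,2)$ such that $\lambda_a$ is the smallest frequency. The form vanishes unless $\lambda_b \approx \lambda_c$. We use throughout the notation
\begin{equation}\label{Notation}
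\begin{gathered}
  \mu = \lambda_a, \qquad \lambda = \max_j \lambda_j, \qquad L = \lambda/\mu, \qquad d = \max_j d_j,
  \\
  \nu = \min(\lambda_1,\lambda_2), \qquad \gamma = \min(1,\nu/d)^{1/2}.
\end{gathered}
\end{equation}
Note that $\lambda_0\nu \approx \mu\lambda$ in all cases. Since $\gamma \le (\nu/d)^\delta$, we also have
\begin{equation}\label{GammaSum}
  \sum_{d_0,d_1,d_2 \ge 1/T} \gamma \lesssim (\nu T)^\delta.
\end{equation}

Consider frequencies $\xi_0+\xi_1 = \xi_2$ with $\elwt{\xi_j} \approx \lambda_j$, and three signs $\pm_j$. Put
$$
  k_j = \pm_j\abs{\xi_j}, \qquad \omega_j = \xi_j/k_j, \qquad \Phi = k_0+k_1-k_2.
$$
Squaring $k_0\omega_0 = k_2\omega_2 - k_1\omega_1$ gives $k_1k_2\abs{\omega_1-\omega_2}^2 = \Phi\,(k_0-k_1+k_2)$, and there are similar identities for the other two pairs. Hence
\begin{equation}\label{Angles}
  \abs{\omega_i-\omega_j}^2 \lesssim \frac{\elwt{\Phi}}{\min(\lambda_i,\lambda_j)}.
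\end{equation}

For a unit vector $\omega$, let $\pi(\omega) = \frac12(I+\alpha\cdot\omega)$. The spectral projections of $\alpha\cdot\xi+M\beta$ are $\Pi_\pm(\xi) = \pi(\pm\xi/\abs{\xi}) + O(\elwt{\xi}^{-1})$. The null structure is the identity $\pi(\omega)\beta\pi(\omega) = 0$, which together with \eqref{Angles} yields
\begin{equation}\label{Symbol}
  \abs{\Pi_{\pm_2}(\xi_2)\,\beta\,\Pi_{\pm_1}(\xi_1)} \lesssim \bigl( \elwt{\Phi}/\nu \bigr)^{1/2}.
\end{equation}
We need a version of this bound in physical space.

\begin{lemma}\label{LemNull}
Let $1/p_0+1/p_1+1/p_2 = 1$, and define $[u_j(t)]_{p_j}$ using the caps attached to $(\lambda_j,d)$. Then
\begin{equation}\label{Holder}
  \abs{I(u_0,u_1,u_2)} \lesssim \gamma \left( \frac{d}{\mu\lambda} \right)^{1/2} \int \prod_{j=0}^2 [u_j(t)]_{p_j} \, dt.
\end{equation}
The same holds if, for $u_b$ and $u_c$, each $P_\kappa$ in \eqref{CapNorm} is further split by a smooth partition into cubes of side $\mu$, and the square sum is taken over caps and cubes.
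\end{lemma}

\begin{proof}
Decompose the three factors into caps. On the Fourier support of $u_j$ we have $\abs{\tau_j+k_j} \lesssim d_j$ for some choice of sign, so only frequencies with $\elwt{\Phi} \lesssim d$ contribute to $I$. By \eqref{Angles}, each cap of $u_b$ then interacts with $O(1)$ caps of $u_c$ and $O(1)$ caps of $u_a$, and likewise with $b$ and $c$ exchanged. The cubes of $u_b$ and $u_c$ are also matched up to $O(1)$ choices, because $\abs{\xi_a} \lesssim \mu$.

Let $\vartheta = \min(1,d/\nu)^{1/2}$. We claim that each remaining term is bounded by $C\vartheta\lambda_0^{-1/2}$ times the time integral of the product of the $L^{p_j}_x$ norms. If $d \ge \nu$, this is H\"older's inequality. If $d<\nu$, split both spinors using $\Pi_\pm(D)$. On the sector with center $\omega_\kappa$, the symbol $\Pi_\pm(\xi) - \pi(\pm\omega_\kappa)$ is $O(\vartheta)$, with derivative bounds adapted to the sector. It therefore has norm $O(\vartheta)$ on every $L^p$. For the signs and caps which contribute, \eqref{Angles} gives $\pi(\pm_2\omega_{\kappa_2})\beta\pi(\pm_1\omega_{\kappa_1}) = O(\vartheta)$. The claim again follows from H\"older's inequality.

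Now sum at fixed time, using the Cauchy-Schwarz inequality for $u_b$ and $u_c$ and the supremum over caps for $u_a$. Finally, $\vartheta\lambda_0^{-1/2} = \gamma (d/\lambda_0\nu)^{1/2}$.
\end{proof}

\begin{remark}
The following heuristic explains the norms $\norm{\cdot}_\sigma$; it is not used in the proofs. Two parallel waves of frequency $\lambda$, filling a disc of thickness $1/\mu$ and radius $(\mu d)^{-1/2}$, stay coherent for a time $L/d$. At frequency $\mu$ and modulation $d$ they drive a response which has amplitude $L^{-1/2}$ and lasts for $L$ periods. Its norm $\norm{\cdot}_\sigma$ is thus about $L^\sigma$. The value $\sigma=0$ is exactly the one which does not distinguish this weak, long lived response from a strong and brief one.
\end{remark}

\section{Some properties of the norms}

We first collect some standard linear facts.

\begin{lemma}\label{LemBasic}
Let $u$ be a piece of type $(\lambda,d)$.
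\begin{itemize}
\item[(i)] The operators \eqref{Average} are bounded with respect to $\norm{u}_\sigma$, $\abs{\sigma} \le 1/2$. Moreover, for any $F$,
$$
  d^{-1}\norm{g\left( \frac{\tau+\Omega}{d} \right) P_\lambda F}_\sigma \lesssim \sup_w \abs{\iint \innerprod{F}{w} \, dx \, dt},
$$
where $w$ ranges over the pieces of type $(\lambda,d)$ with $\norm{w}_{-\sigma} \le 1$.
\item[(ii)] For $0 \le \sigma \le 1/2$ and $1/q = 1/2+\sigma$,
$$
  \norm{u}_e \lesssim \norm{u}_{-\sigma}, \qquad
  \norm{u}_\sigma \lesssim d^{1/q}\norm{u}_{L^q_tL^2_x} \lesssim d\norm{u}_{L^1_tL^2_x}.
$$
\item[(iii)] Let $1 \le \ell \lesssim \lambda$. Suppose that $\sum_i \abs{m_i(\xi)}^2 \lesssim 1$, and that each $m_i(D)u$ has its frequencies in a cube of side $O(\ell)$. If $0 \le \theta \le 1/2$, $1/q = \theta$ and $1/p = 1/2-\theta$, then
\begin{equation}\label{Strichartz}
  \Bigl\Vert \Bigl( \sum_i \norm{m_i(D)u}_{L^p_x}^2 \Bigr)^{1/2} \Bigr\Vert_{L^q_t} \lesssim \ell^\delta (\ell\lambda)^\theta \norm{u}_0.
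\end{equation}
For $\theta=0$ the right side may be replaced by $\norm{u}_e$.
\end{itemize}
\end{lemma}

\begin{proof}
On a sector, the two eigenvalues of $\Omega$ differ from $\pm\omega_\kappa\cdot\xi$ by $O(d)$, with adapted derivative bounds. If $d \ge \lambda$, the same is true of $\Omega$ itself. So $U(t')$ has norm $O((1+d\abs{t'})^C)$ on $L^p$ functions with frequencies in one sector. By \eqref{Average} and Minkowski's inequality this gives the first part of (i), and the second part follows by duality.

Part (ii) is Bernstein's inequality, applied in $x$ on sectors of volume $O(\lambda^2d)$, and in $t$ to the function $U(-t)u(t)$, whose time frequencies are $O(d)$.

In (iii) the case $\theta=0$ follows from Plancherel's theorem and (ii). By H\"older's inequality it remains to treat $\theta=1/2$, and there it suffices to consider a single cube. We use the Strichartz estimate of Klainerman and Tataru \cite{KT}: if $\widehat f$ is supported in a cube of side $O(\ell)$ and in $\elwt{\xi} \approx \lambda$, then
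$$
  \bigl\Vert e^{\pm it\abs{D}} f \bigr\Vert_{L^q_tL^p_x} \lesssim (\ell\lambda)^{1/q}\norm{f}_{L^2} \qquad \text{for} \quad \frac1q+\frac1p = \frac12, \quad q>2.
$$
Take $q$ close to $2$ and apply Bernstein's inequality. Since $u$ is a superposition of such free waves multiplied by $e^{i\tau t}$, $\abs{\tau} \lesssim d$, we get $\norm{u}_{L^2(J;L^\infty)} \lesssim \ell^\delta(\ell\lambda d)^{1/2}\norm{u}_{L^2_{t,x}}$ for every unit interval $J$. Now fix a real Schwartz function $\chi$ such that
\begin{equation}\label{Chi}
  \chi \ge 1 \ \text{ on } [0,1], \qquad \widehat\chi \in C_c^\infty(\R).
\end{equation}
Apply the last bound to $\chi(t-n)u$, which is again a piece of type $(\lambda,d)$, and sum the squares over the integers $n$.
\end{proof}

The next lemma contains all the nonlinear information that we need about the pieces.

\begin{lemma}\label{LemTri}
Let $0 \le \sigma \le 1/2$, and use the notation \eqref{Notation}. Then $\abs{I(u_0,u_1,u_2)}$ is bounded by $C\gamma\mu^\delta$ times each of the following quantities. If $d_a = d$:
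\begin{gather}
  L^{\sigma} \norm{u_a}_{-\sigma}\norm{u_b}_0\norm{u_c}_0, \tag{A1}\label{A1}
  \\
  L^{-\sigma} \norm{u_a}_{\sigma}\norm{u_b}_0\norm{u_c}_e, \tag{A2}\label{A2}
  \\
  L^{-1/2} \norm{u_a}_{1/2}\norm{u_b}_e\norm{u_c}_e, \tag{A3}\label{A3}
  \\
  \mu\lambda^{-1/2} \norm{u_a}_0\norm{u_b}_0\norm{u_c}_e. \tag{A4}\label{A4}
\end{gather}
If $d_b = d$:
\begin{gather}
  L^{-1/2} \norm{u_a}_0\norm{u_b}_0\norm{u_c}_e, \tag{B1}\label{B1}
  \\
  \lambda^\delta L^{-1/2} \norm{u_a}_0\norm{u_b}_{-\sigma}\norm{u_c}_0, \tag{B2}\label{B2}
  \\
  \norm{u_a}_e\norm{u_b}_0\norm{u_c}_0. \tag{B3}\label{B3}
\end{gather}
The indices $b$ and $c$ may be exchanged throughout.
\end{lemma}

\begin{proof}
Suppose that $d_j = d$, and measure $u_j$ in \eqref{Holder} by $\norm{\cdot}_{\sigma'}$, where $\abs{\sigma'} \le 1/2$. This leaves the constant $\gamma(\mu\lambda)^{-1/2}\lambda_j^{2\sigma'}$. By H\"older's inequality, the other two factors may be estimated by \eqref{Strichartz}, with any two parameters $\theta$ whose sum is $1/2-\sigma'$.

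If $j=a$, we use the version of Lemma \ref{LemNull} with cubes, so that $\ell=\mu$. Apart from $\gamma\mu^\delta$, the constant becomes
$$
  (\mu\lambda)^{-1/2}\mu^{2\sigma'}(\mu\lambda)^{1/2-\sigma'} = L^{-\sigma'}.
$$
The choices $(\theta_b,\theta_c) = (1/2,\sigma)$, $(1/2-\sigma,0)$ and $(0,0)$ give \eqref{A1}, \eqref{A2} and \eqref{A3}. For \eqref{A4} we take $(p_a,p_b,p_c) = (\infty,2,2)$ in \eqref{Holder}, and use $[u_a]_\infty \lesssim \mu^{3/2}[u_a]_2$ and $\norm{u_b}_{L^2_{t,x}} \lesssim \norm{u_b}_0$.

If $j=b$, take $\sigma' = -\sigma$ and $(\theta_a,\theta_c) = (1/2,\sigma)$, without cubes. The constant is
$$
  (\mu\lambda)^{-1/2}\lambda^{-2\sigma} \cdot \mu \cdot \lambda^{2\sigma} = L^{-1/2},
$$
and $u_c$ causes a loss $\lambda^\delta$ only if $\sigma>0$. This proves \eqref{B1} and \eqref{B2}. For \eqref{B3}, take $\sigma'=0$ and $(\theta_a,\theta_c) = (0,1/2)$, with cubes.
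\end{proof}

We end this section with the linear Cauchy problem. Let $\varphi_T(t) = \varphi(t/T)$. By Lemma \ref{LemBasic}(ii), $X^s$ embeds in $C_{\rm b}(\R;H^s)$.

\begin{lemma}\label{LemLin}
We have $\norm{\varphi_T Uf}_{X^s} \lesssim \norm{f}_{H^s}$. There is a linear operator $\mathcal J$, bounded from $Y^s$ to $X^s$ and from $Y^s_0$ to $C_{\rm b}(\R;H^s)$, such that $u = \mathcal JF$ satisfies $(-i\partial_t+\Omega(D))u = F$ for $\abs{t}<T$, and $u(0)=0$. Finally, if $F$ vanishes for $\abs{t}>2T$, then $\norm{F}_{Y^s} \lesssim T\norm{F}_{L^\infty_tH^s}$.
\end{lemma}

\begin{proof}
Suppose that $\Vert \partial_t^j P_\lambda G \Vert_{L^1_tL^2_x} \lesssim T^{1-j}n_\lambda$ for $j \le 2$. By Lemma \ref{LemBasic}(ii), both norms of $(UG)_{\lambda,d}$ which occur in $X^s$ are $O((dT)^{-1}n_\lambda)$. Taking $G = \varphi_Tf$ proves the first statement. Next, set
$$
  \mathcal JF = \sum_{d>1/T} R_dF + UG,
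$$
where
$$
  G(t) = \varphi_T(t) \Bigl( i\int_0^t U(-t')Q_{\le 1/T}F(t') \, dt' - \sum_{d>1/T} (R_dF)(0) \Bigr).
$$
The first term of $\mathcal JF$ is estimated by Lemma \ref{LemBasic}(i). By Lemma \ref{LemBasic}(ii), $G$ satisfies the above condition with $n_\lambda = \sum_d d^{-1}\norm{F_{\lambda,d}}_0$. The statement about $Y^s_0$ is the case $\sigma=0$.

For the last statement we note that
$$
  d^{-1}\norm{F_{\lambda,d}}_\sigma \lesssim d^{\sigma-1/2}\norm{P_\lambda F}_{L^q_tL^2_x} \lesssim (dT)^{\sigma-1/2} \, T^{1/2}\norm{P_\lambda F}_{L^2_{t,x}},
$$
and that this holds also with $\sigma$ replaced by $0$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{SecExist}

We reduce the theorem to three bilinear estimates, which are proved at the end of the section. Let $0 \le \sigma \le 1/2$ and $\max(s_3,\sigma) < s_1+s_2$. The first estimate is
\begin{equation}\label{Product}
  \norm{N(w_1,w_2)}_{Y^{s_3}} \lesssim T^\delta \norm{w_1}_{X^{s_1}}\norm{w_2}_{X^{s_2}} \qquad \text{if } s_3 < s_j+\sigma, \ j=1,2.
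\end{equation}
The second is its endpoint version
\begin{equation}\label{ProductEnd}
  \norm{N(w_1,w_2)}_{Y_0^{s_3}} \lesssim \norm{w_1}_{X^{s_1}}\norm{w_2}_{X^{s_2}} \qquad \text{if } s_3 \le s_j+\sigma, \ j=1,2,
\end{equation}
where equality is allowed for an index $j$ provided that the factor other than $w_j$ is a spinor. The third concerns free spinors: for $0<s<1/2$ and $0 \le t \le 1$,
\begin{equation}\label{Free}
  \norm{\int_0^t U(t-t')N\bigl( U(t')f_1,U(t')f_2 \bigr) \, dt'}_{H^{2s}} \lesssim \norm{f_1}_{H^s}\norm{f_2}_{H^s}.
\end{equation}

Suppose first that $\abs{\rho-s} < \min(s,1/2)$. Choose $\sigma \le 1/2$ such that
\begin{equation}\label{Sigma}
  \abs{\rho-s} < \sigma < \min(2s,s+\rho);
\end{equation}
for instance, $\sigma = \min(s,1/2)$ will do. Then \eqref{Product} applies with $(s_1,s_2,s_3)$ equal to $(\rho,s,s)$ and to $(s,s,\rho)$. By Lemma \ref{LemLin}, the equation
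\begin{equation}\label{Fixed}
  u = \varphi_TUf + \mathcal J\bigl( \mathcal N(u,u) + \varphi_T\mathcal Lu \bigr)
\end{equation}
can be solved by contraction in $X^s \times X^\rho$, with $T$ depending only on the norm of $f$. The right side is a polynomial in $(f,u)$, so $u$ is a real analytic function of $f$. This proves the theorem in the interior of $\mathcal R$.

On the three boundary lines, we solve \eqref{Fixed} at a lower regularity and then read off the missing regularity from the right side. Analyticity is inherited, since only bounded linear and bilinear maps are involved. The term $\mathcal Lu$ gains a derivative and causes no trouble.

If $s>1/2$ and $\rho = s+1/2$, we solve in $X^s \times X^s$ with $\sigma=1/2$. By \eqref{ProductEnd}, $N(\psi,\psi) \in Y_0^\rho$, whence $v \in C([0,T];H^\rho)$.

If $s>1/2$ and $\rho = s-1/2$, we solve in $X^{s'} \times X^\rho$ with $\sigma=1/2$ and $\max(1/2,\rho)<s'<s$. By \eqref{ProductEnd}, $N(v,\psi) \in Y^s_0$, whence $\psi \in C([0,T];H^s)$.

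Finally, let $\rho=2s$ and $0<s \le 1/2$; the value $s=1/2$ is included for later use. We solve in $X^s \times X^s$ with $\sigma = \min(3s/2,1/2)$, which satisfies \eqref{Sigma}. Write $\psi = \psi^0+\psi^1$, where $\psi^0 = \varphi_TU\psi(0)$. By \eqref{Product}, $\psi^1 \in X^{3s/2}$. Since $2s \le s+\sigma$, \eqref{ProductEnd} shows that every term of $N(\psi,\psi)$ which contains $\psi^1$ belongs to $Y_0^{2s}$. Therefore
\begin{equation}\label{Remainder}
  v(t) - i\int_0^t U(t-t')N(\psi^0,\psi^0)(t') \, dt' \in C([0,T];H^{2s}).
\end{equation}
For $s<1/2$ the integral also belongs to this space, by \eqref{Free} and density. This covers all of $\mathcal R$.

\subsection{Proof of \eqref{Product} and \eqref{ProductEnd}}

Decompose the inputs and the output into pieces. By Lemma \ref{LemBasic}(i), we must estimate $I$ when one of its arguments is a test function, normalized in $\norm{\cdot}_0$ or in $\norm{\cdot}_{-\sigma}$. Either normalization controls its norm $\norm{\cdot}_e$. For the inputs, the norms $\norm{\cdot}_0$, $\norm{\cdot}_\sigma$ and $\norm{\cdot}_e$ are all available. The modulations are summed by \eqref{GammaSum}.

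Suppose that the output has the lowest frequency. We use \eqref{A1} if the test function has the largest modulation, and \eqref{B3} otherwise. Including the Sobolev weights, the resulting constant is
$$
  T^\delta\lambda^{2\delta}L^\sigma\mu^{s_3}\lambda^{-s_1-s_2} \le T^\delta\lambda^{2\delta+\max(s_3,\sigma)-s_1-s_2},
$$
which is summable over $\mu \le \lambda$.

Suppose next that an input, say $w_2$, has the lowest frequency. If $w_2$ has the largest modulation, we use \eqref{A2}. If $w_1$ does, we use \eqref{B1}. If the test function does, we use \eqref{B1} or \eqref{B2}, according to its normalization. Each of these gains at least $L^{-\sigma}$, so the constant is
\begin{equation}\label{LowHigh}
  T^\delta\lambda^{3\delta}\lambda^{s_3-s_1-\sigma}\mu^{\sigma-s_2}.
\end{equation}
This is summable if $s_3<s_1+\sigma$ and $s_3<s_1+s_2$, and \eqref{Product} follows.

For \eqref{ProductEnd}, it remains to consider the last case when $s_3 = s_1+\sigma$ and $w_2$ is a spinor. Now \eqref{B2} is not needed, and $\nu=\mu$ in \eqref{GammaSum}. So the factor $\lambda^{3\delta}$ in \eqref{LowHigh} improves to $\mu^{2\delta}$. As $s_3<s_1+s_2$ means that $s_2>\sigma$, the sum over $\mu$ converges. The output and $w_1$ have comparable frequencies, so the remaining sum is bounded in $\ell^2$.

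\subsection{Proof of \eqref{Free}}

We pair the left side with a function of $x$, decompose dyadically, and split the spinors using $\Pi_\pm(D)$. The phase in the time integral is $\Phi+O(1)$, so that integral is $O(\elwt{\Phi}^{-1})$. By \eqref{Symbol}, the resulting symbol is $O((\mu\lambda\elwt{\Phi})^{-1/2})$. We claim that for $F_j \ge 0$ supported in $\elwt{\xi} \approx \lambda_j$,
\begin{equation}\label{FreeDyadic}
  \iint_{\xi_0+\xi_1=\xi_2} \frac{F_0(\xi_0)F_1(\xi_1)F_2(\xi_2)}{\elwt{\Phi}^{1/2}} \, d\xi_0 \, d\xi_1 \lesssim \mu L^{3\delta}\prod_j\norm{F_j}_{L^2}.
\end{equation}
The Sobolev weights contribute $\lambda_0^{2s}(\lambda_1\lambda_2)^{-s} \lesssim L^s$. So the claim gives the dyadic bound $L^{s-1/2+3\delta}$, which suffices because $s<1/2$.

Assume first that $F_a,F_b,F_c$ are characteristic functions of sets of measure at most $x,y,z$, where $y \le z$ by symmetry. Consider the region $\elwt{\Phi} \le d$. By \eqref{Angles}, fixing $\xi_b$ confines $\xi_a$ to a set of measure $O(\mu^2d)$, and fixing $\xi_a$ confines $\xi_b$ to a set of measure $O(L^3\mu^2d)$. Also, any two frequencies determine the third. The integral of $F_0F_1F_2$ over this region is therefore at most a constant times
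$$
  \min\left( y\min(x,z), \; \mu^2d\min(y,L^3x) \right).
$$
Multiplying by $d^{-1/2}$ and summing over dyadic $d$, we bound the left side of \eqref{FreeDyadic} by a constant times
$$
  \mu(xyz)^{1/2}\left( \frac{\min(y,L^3x)}{\max(x,z)} \right)^{1/2}
  \le \mu L^{3\delta}(xyz)^{1/2}\left( \frac{\min(x,y,z)}{\max(x,y,z)} \right)^\delta.
$$
A general $F \in L^2$ is dominated by a sum $\sum_{k \in \mathbb Z} c_k2^{-k/2}\charfn_{S_k}$ with $\abs{S_k} \le 2^k$ and $\norm{c}_{\ell^2} \lesssim \norm{F}_{L^2}$, as one sees from its decreasing rearrangement (cf.\ \cite{KeelTao}). The last factor above decays exponentially in the differences of the three indices $k$. Hence the triple sum converges, and \eqref{FreeDyadic} follows.

\section{Proof of Theorem \ref{Thm2}}

We may assume that $s = \rho = \varepsilon \le 1/4$, and we take $\delta = \varepsilon/8$. Let $u$ solve \eqref{Sys} on $[0,T]$, with $\norm{u}_{L^\infty_tH^\varepsilon} \le B$. After extension by zero, $u$ satisfies
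\begin{equation}\label{Extended}
  \left( -i\partial_t+\Omega(D) \right)u = \mathcal N(u,u) + \mathcal Lu - i\delta_{t=0} \, u(0) + i\delta_{t=T} \, u(T)
\end{equation}
on $\R^{1+3}$. We estimate $u_{\lambda,d}$, $d>1/T$, by applying $R_dP_\lambda$ to this equation. The last three terms then contribute $O(B\lambda^{-\varepsilon})$ in the norm $\norm{\cdot}_0$. Set
$$
  \norm{u}_* = \norm{u}_{L^\infty_tH^\varepsilon} + \sup_{\lambda, \, d \ge 1/T} \lambda^\varepsilon\norm{u_{\lambda,d}}_0.
$$
The main point is that if $T$ is small enough, depending only on $B$, then
\begin{equation}\label{Apriori}
  \norm{u}_* \le C(B).
\end{equation}

Let us first deduce the theorem. By \eqref{A2}, \eqref{A4} and \eqref{B1}, we always have
$$
  \abs{I(u_0,u_1,u_2)} \lesssim \gamma\mu^\delta\min\bigl( 1,\mu\lambda^{-1/2} \bigr)\prod_j\norm{u_j}_0.
$$
Since $\mu^{-\varepsilon}\min(1,\mu\lambda^{-1/2}) \le \lambda^{-\varepsilon/2}$, it follows from \eqref{GammaSum} that
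$$
  \norm{\mathcal N(u,w)}_{Y_0^\varepsilon} \lesssim T^\delta\norm{u}_*\norm{w}_*.
$$
Let $w = u-u'$ be the difference of two solutions with the same data, and put $F = \mathcal N(u,w)+\mathcal N(w,u')+\mathcal Lw$. Lemma \ref{LemLin} bounds $\norm{w}_{L^\infty_tH^\varepsilon}$ by $\norm{F}_{Y^\varepsilon_0}$. The difference of the two equations \eqref{Extended} then does the same for the rest of $\norm{w}_*$. Thus $\norm{w}_* \lesssim T^\delta(1+C(B))\norm{w}_*$, and $w=0$ if $T$ is small. The step $T$ depends only on $B$, so finitely many steps prove the theorem.

\subsection{Proof of \eqref{Apriori}}

We do not know in advance that $\norm{u}_*$ is finite, so we begin with short time intervals and lengthen them gradually. For dyadic $K \ge 1$, let
$$
  h(\lambda) = \min(T,K/\lambda),
$$
and for a piece of type $(\lambda,d)$ let
$$
  \norm{w}_{0,h} = d^{1/2}\sup_{\abs{J}=h}\norm{w}_{L^2(J\times\R^3)},
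$$
where $J$ ranges over intervals. The part of $u_{\lambda,d}$ which is generated by a much higher frequency $\Lambda$ can be controlled in $L^2$ only on intervals of length $h(\Lambda)$. In exchange, it is small in $\norm{\cdot}_{-1/2}$. The next definition records both facts.

\begin{definition}
Let $\Lambda \ge \lambda$ be dyadic and $d>1/h(\lambda)$. A piece $w$ of type $(\lambda,d)$ is a \emph{$\Lambda$-atom} if $\norm{w}_{0,h(\Lambda)} \le 1$ and, in case $\Lambda>\lambda$, also $\norm{w}_{-1/2} \le (\lambda/\Lambda)^{1/2}$. We denote by $A(K)$ the infimum of the numbers $A$ such that, for all $\lambda$ and all $d>1/h(\lambda)$, both components of $u_{\lambda,d}$ can be written as
\begin{equation}\label{Atomic}
  A\sum_{\Lambda \ge \lambda}\Lambda^{-\varepsilon}w_\Lambda, \qquad w_\Lambda \text{ a $\Lambda$-atom of type } (\lambda,d).
\end{equation}
\end{definition}

Every $\Lambda$-atom satisfies
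\begin{equation}\label{AtomEnergy}
  \norm{w}_e \lesssim (\lambda/\Lambda)^{1/2}.
\end{equation}
For $\Lambda>\lambda$ this is Lemma \ref{LemBasic}(ii). For $\Lambda=\lambda$, apply that lemma to $\chi_Jw$, where $\abs{J} = h(\lambda)$ and $\chi_J$ is the function \eqref{Chi} rescaled to $J$. In particular, the series \eqref{Atomic} converges in $L^\infty_tL^2_x$.

We claim that, with constants independent of $K$ and $T$,
\begin{align}
  A(1) &\lesssim B+B^2, \label{Start}
  \\
  A(2K) &\lesssim A(K)+B, \label{Double}
  \\
  A(K) &\lesssim B+T^\delta\bigl( A(K)+B \bigr)^2. \label{Improve}
\end{align}
The Sobolev product law gives $\norm{\mathcal N(u,u)}_{L^\infty_tH^{2\varepsilon-1}} \lesssim B^2$. If $K=1$, then $1/d<h(\lambda) \le 1/\lambda$, so
$$
  \norm{R_dP_\lambda\mathcal N(u,u)}_{0,h(\lambda)} \lesssim \bigl( h(\lambda)/d \bigr)^{1/2}\lambda^{1-2\varepsilon}B^2 \le \lambda^{-2\varepsilon}B^2.
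$$
This proves \eqref{Start}. When $K$ is doubled, each $h(\Lambda)$ is at most doubled, so atoms remain atoms up to a factor $\sqrt2$. Any newly admitted modulation satisfies $d \, h(\lambda) \le 2$, and then $\norm{u_{\lambda,d}}_{0,h(\lambda)} \lesssim B\lambda^{-\varepsilon}$ directly. This proves \eqref{Double}. The proof of \eqref{Improve} is given in the next subsection.

Let $A_0$ be a large multiple of $1+B+B^2$, and suppose that $A(K)<A_0$. By \eqref{Double}, $A(2K) \lesssim A_0$. If $T$ is small in terms of $B$, then \eqref{Improve} improves this to $A(2K)<A_0$. By induction from \eqref{Start}, we have $A(K)<A_0$ for all $K$.

Now fix $\lambda$ and $d>1/T$, and let $K \ge \lambda T$. The atoms with $\Lambda \le K/T$ have $h(\Lambda)=T$, and for the others we use \eqref{AtomEnergy}. This gives
$$
  \norm{u_{\lambda,d}}_{0,T} \lesssim A_0\lambda^{-\varepsilon} + A_0(dT)^{1/2}(\lambda T/K)^{1/2},
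$$
and the last term disappears as $K \to \infty$. For $\abs{t} \ge 2T$, formula \eqref{Average} gives $\norm{u_{\lambda,d}(t)}_{L^2} \lesssim B\lambda^{-\varepsilon}(d\abs{t})^{-2}$. Hence $\norm{u_{\lambda,d}}_0 \lesssim A_0\lambda^{-\varepsilon}$. For $d=1/T$ the same bound is immediate from the support of $u$, and \eqref{Apriori} follows.

\subsection{Proof of \eqref{Improve}}

We may assume that $A(K)$ is finite. Fix the output frequency $\lambda_*$ and modulation $d_*>1/h(\lambda_*)$. In view of \eqref{Extended}, we need only decompose $R_{d_*}P_{\lambda_*}\mathcal N(u,u)$ into atoms.

Fix also the two input frequencies. Let $\mu$, $\lambda$ and $L$ be as in \eqref{Notation}, and put $h = h(\lambda)$. An input of frequency $\lambda'$ is split as
$$
  P_{\lambda'}u = P_{\lambda'}Q_{\le 1/h}u + \sum_{d'>1/h}u_{\lambda',d'}.
$$
Since $h \le h(\lambda')$, each term of the sum has an expansion \eqref{Atomic}. The first term is a piece of type $(\lambda',1/h)$, with $\norm{\cdot}_e$ and $\norm{\cdot}_{0,h}$ of size $O(B(\lambda')^{-\varepsilon})$, and we assign to it the index $\Lambda=\lambda'$. At each modulation, the input is thus a sum over $\Lambda \ge \lambda'$ of terms $(A(K)+B)\Lambda^{-\varepsilon}w$, where
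\begin{equation}\label{Input}
\begin{gathered}
  \norm{w}_{0,h} \lesssim \max(1,\Lambda/\lambda)^{1/2}, \qquad \norm{w}_e \lesssim (\lambda'/\Lambda)^{1/2},
  \\
  \norm{w}_{-1/2} \lesssim (\lambda'/\Lambda)^{1/2} \quad \text{if } \Lambda>\lambda'.
\end{gathered}
\end{equation}
Let $w,w'$ be two such inputs, in either order, with indices $\Lambda,\Lambda'$. Put
$$
  z = R_{d_*}P_{\lambda_*}N(w,w'), \qquad x = \max(1,\Lambda/\lambda)^{1/2}, \qquad y = \max(1,\Lambda'/\lambda)^{1/2}.
$$

Lemma \ref{LemTri} can be localized in time, as follows. Let $h' \ge h$, $d_*h' \gtrsim 1$ and $\abs{J}=h'$. The function $\chi_J^2z$ has modulation $O(d_*)$. Writing $R_{d_*}$ in the form \eqref{Average} and moving $\chi_J^2$ under the integral, we obtain
$$
  \norm{z}_{0,h'} \lesssim d_*^{-1}\sup_{\abs{J}=h'}\norm{Q_{\le Cd_*}P_{\lambda_*}N(\chi_Jw,\chi_Jw')}_0.
$$
The input modulations are at least $1/h'$, so $\chi_Jw$ is a piece of the same type as $w$. We have $\norm{\chi_Jw}_0 \lesssim \norm{w}_{0,h'}$, and multiplication by $\chi_J$ is bounded in the norms $\norm{\cdot}_e$ and $\norm{\cdot}_{-1/2}$. By duality, we may therefore estimate $\norm{z}_{0,h'}$ by Lemma \ref{LemTri}, with the test function normalized in $\norm{\cdot}_0$, and with $\norm{\cdot}_{0,h'}$ in place of $\norm{\cdot}_0$ for the inputs.

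In the bounds for $z$ below we omit the common factor $\gamma\lambda^{2\delta}$. By \eqref{GammaSum}, its sum over the input modulations is $O(T^\delta\lambda^{3\delta})$.

\smallskip
\emph{Case 1: an input, say $w$, has the lowest frequency.} Then $\lambda_* \approx \lambda$ and $h(\lambda_*) \approx h$. We claim that
\begin{align}
  \norm{z}_{0,h} &\lesssim \min\bigl( 1,\mu\lambda^{-1/2} \bigr) \, x/y, \label{First}
  \\
  \norm{z}_{0,h} &\lesssim y/x \qquad \text{if } \Lambda>\lambda. \label{Second}
\end{align}
For \eqref{First} we use $\norm{w}_{0,h} \lesssim x$. If $w$ has the largest modulation, apply \eqref{A2} and \eqref{A4}, with $\norm{w'}_e \lesssim 1/y$. If the output does, apply \eqref{B1} in the same way, noting that $L^{-1/2} \le \min(1,\mu\lambda^{-1/2})$. If $w'$ does, then either $y=1$ and \eqref{B1} applies, or $\norm{w'}_{-1/2} \lesssim 1/y$ and \eqref{B2} applies.

For \eqref{Second} we use $\norm{w'}_{0,h} \lesssim y$. When $\Lambda>\lambda$, \eqref{Input} gives $\norm{w}_e+\norm{w}_{-1/2} \lesssim L^{-1/2}/x$. Apply \eqref{A1} with $\sigma=1/2$ if $w$ has the largest modulation, and \eqref{B3} otherwise.

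If $\Lambda \le \lambda$, then $x=1$ and we use \eqref{First}, together with $\mu \le \Lambda$. If $\Lambda>\lambda$, we use the better of the two bounds. Either way,
$$
  \norm{z}_{0,h} \lesssim \min\bigl( 1,\Lambda\lambda^{-1/2} \bigr).
$$
Multiplying by $(\Lambda\Lambda')^{-\varepsilon}$ and summing over $\Lambda$ and over $\Lambda' \gtrsim \lambda$ gives $O(\lambda^{-3\varepsilon/2})$. The sum over $\mu$ costs a logarithm. Since $4\delta = \varepsilon/2$, the whole of Case 1 is a $\lambda_*$-atom multiplied by $O(T^\delta(A(K)+B)^2\lambda_*^{-\varepsilon})$.

\smallskip
In the remaining two cases, $\lambda_*=\mu$ is smaller than both input frequencies. The weights $(\Lambda\Lambda')^{-\varepsilon}$ then sum to $O(\lambda^{-2\varepsilon})$.

\smallskip
\emph{Case 2: the output has the lowest frequency and the largest modulation.} Then $d_* \ge 1/h$, so we may localize with $h'=h$. We use \eqref{A2} with $\sigma=0$, for both orders of the inputs. We also use \eqref{A3} and Lemma \ref{LemBasic}(i), without any localization. The result is
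$$
  \norm{z}_{0,h(\lambda)} \lesssim \min(x/y,y/x) \le 1, \qquad \norm{z}_{-1/2} \lesssim (\mu/\lambda)^{1/2}.
$$
So $z$ is a bounded multiple of a $\lambda$-atom. For each $\lambda>\mu$, this case contributes a $\lambda$-atom multiplied by $O(T^\delta(A(K)+B)^2\lambda^{-\varepsilon})$.

\smallskip
\emph{Case 3: the output has the lowest frequency, but not the largest modulation.} Say that $w$ has the largest modulation. We localize with $h' = h(\mu) \le Lh$, so that $\norm{w}_{0,h'} \lesssim L^{1/2}x$ and $\norm{w'}_{0,h'} \lesssim L^{1/2}y$. Each of \eqref{B1} and \eqref{B2} uses just one of these two norms, and gains $L^{-1/2}$. Thus \eqref{B1} gives $\norm{z}_{0,h'} \lesssim x/y$, and if $x>1$, then \eqref{B2} gives $\norm{z}_{0,h'} \lesssim y/x$. Hence $\norm{z}_{0,h(\mu)} \lesssim 1$. After summation over $\lambda>\mu$, this case contributes a $\mu$-atom multiplied by $O(T^\delta(A(K)+B)^2\mu^{-\varepsilon})$.

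\smallskip
The three cases together give an expansion of the form \eqref{Atomic}, and \eqref{Improve} is proved.

\section{Proof of Theorem \ref{Thm3}}

For $\eta \ge 0$, write $\mathcal E_\eta = H^{s-\eta} \times H^{\rho-\eta}$. Let $\mathcal B$ be the symmetric real bilinear map determined by
$$
  \mathcal B(f,f)(t) = i\int_0^t U(t-t')\mathcal N\bigl( U(t')f,U(t')f \bigr) \, dt'.
$$
This is the quadratic term in the expansion of the solution.

\begin{lemma}\label{LemNec}
Let $s,\rho \in \R$, and suppose that for some $T>0$ and all Schwartz data,
\begin{equation}\label{Quad}
  \sup_{0 \le t \le T}\norm{\mathcal B(f,f)(t)}_{\mathcal E_\eta} \lesssim \norm{f}_{\mathcal E_0}^2.
\end{equation}
Then $\abs{\rho-s} \le \min(s,1/2)+\eta$. If $\eta=0$ and $s=1/2$, then $\abs{\rho-s}<1/2$.
\end{lemma}

\begin{proof}
Let $v,\psi,\psi'$ be free fields with data $v_0,\psi_0,\psi_0'$, where $v_0$ and $\psi'_0$ have frequency $\approx\lambda$. We polarize \eqref{Quad}, and separate the terms which are linear and antilinear in a given field by multiplying that field by $i$. Then we test either the spinor component against $\psi'$, or the scalar component against $v$. For $t \le T$, the better of the two resulting bounds is
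\begin{equation}\label{Test}
  \abs{I(\charfn_{[0,t]}v,\psi,\psi')} \lesssim \lambda^{\eta-\abs{\rho-s}}\norm{v_0}_{L^2}\norm{\psi_0}_{H^s}\norm{\psi_0'}_{L^2}.
\end{equation}
Fix a unit spinor $\zeta$ with $\alpha^3\zeta = -\zeta$, so that $\alpha^3\beta\zeta = \beta\zeta$.

For $\lambda \ge 16\mu$, take
$$
  \widehat{v_0} = \charfn_{B(\lambda e_3,\mu)}, \qquad
  \widehat{\psi_0} = \charfn_{B(3\mu e_1,\mu)}\zeta, \qquad
  \widehat{\psi_0'} = \charfn_{B(\lambda e_3,5\mu)}\beta\zeta,
$$
and $t = c/\mu$ with $c$ small. For $0 \le t' \le t$, the propagator multiplies these three functions by $e^{-i\lambda t'}$, $1$ and $e^{-i\lambda t'}$, up to pointwise errors $O(c)$. The left side of \eqref{Test} is therefore at least a constant times $\lambda^{-1/2}\mu^5$, and we get
$$
  (\mu/\lambda)^{1/2} \lesssim \lambda^{\eta-\abs{\rho-s}}\mu^s.
$$
Letting $\lambda \to \infty$, once with $\mu=1$ and once with $\mu=\lambda/16$, proves the first assertion.

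Now suppose that $\eta=0$ and $s = \abs{\rho-s} = 1/2$. Let $\psi_0$ be any Schwartz function. Take $v_0 = e^{i\lambda x_3}G$ and $\psi_0' = v_0\beta\zeta$, where $\widehat G \in C_c^\infty$ and $\norm{G}_{L^2}=1$. Up to errors $O(1/\lambda)$ in $L^2$, we have $v(t) = e^{i\lambda(x_3-t)}G(x-te_3)$ and $\psi'(t) = v(t)\beta\zeta$. In \eqref{Test}, let first $\lambda \to \infty$, and then let $\abs{G}^2$ tend to the Dirac mass at the origin. This yields
$$
  \abs{\int_0^T \innerprod{\psi(t,te_3)}{\zeta} \, dt} \lesssim \norm{\psi_0}_{H^{1/2}}.
$$
By duality, with $p(\xi) = (\abs{\xi}^2+M^2)^{1/2}-\xi_3$,
$$
  \int \frac{\sin^2(Tp(\xi)/2)}{\elwt{\xi}p(\xi)^2}\abs{\Pi_+(\xi)\zeta}^2 \, d\xi < \infty.
$$
But for large $\xi$ in a narrow cone around $-e_3$, we have $\abs{\Pi_+(\xi)\zeta} \approx 1$ and $p \approx \abs{\xi}$, and the radial derivative of $p$ is $\approx 1$. So the integral diverges logarithmically, which is a contradiction.
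\end{proof}

\begin{remark}\label{RemC2}
If the flow map for smooth data extends to a $C^2$ map from a neighborhood of $0$ in $E^{s,r}$ into $C([0,T];E^{s,r})$, then \eqref{Quad} holds with $\eta=0$. By the lemma, either $(s,r) \in \mathcal R$, or $r=1/2$ and $0 \le s<1/2$.
\end{remark}

Let $(s,r)$ be as in Theorem \ref{Thm3}, and put $\varepsilon = \min(s,\rho)$. By Lemma \ref{LemNec}, there is an $\eta \ge 0$ such that \eqref{Quad} fails for every $T$. We can take $\eta>0$ unless $(s,\rho) = (1/2,1)$. For large $n$, the sets
$$
  \Bigl\{ f \in \mathcal E_0 : \sup_{0 \le t \le 1/n}\norm{\mathcal B(f,f)(t)}_{\mathcal E_\eta} \le n \Bigr\}
$$
are closed, since $\mathcal B$ is continuous with values in $C_tH^\varepsilon$ by Section \ref{SecExist}. If one of them had an interior point, the parallelogram identity would give \eqref{Quad}. By Baire's theorem there is an $f \in \mathcal E_0$, which by homogeneity may be taken as small as we like, such that
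\begin{equation}\label{Bad}
  \mathcal B(f,f) \notin L^\infty((0,T);\mathcal E_\eta) \qquad \text{for all } T>0.
\end{equation}

If $(s,\rho) = (1/2,1)$, the spinor component of $\mathcal B(f,f)$ is bounded in $H^{1/2}$ by \eqref{Product}, so \eqref{Bad} is due to the scalar component. By \eqref{Remainder}, the solution in $H^{1/2} \times H^{1/2}$ with data $f$ is not bounded in $\mathcal E_0$ on any interval $(0,T)$. By Theorem \ref{Thm2} there is no other solution, so this case is finished.

In the other cases $\eta>0$. Solve \eqref{Fixed} in the complexification of $X^\varepsilon \times X^\varepsilon$, with data $zf$ for $z \in \C$, $\abs{z} \le 3$. By Cauchy's estimates, on a fixed time interval the solutions have an expansion
$$
  u^z = \sum_{k \ge 1}z^ku_k, \qquad \norm{u_k}_{L^\infty_tH^\varepsilon} \lesssim 2^{-k}, \qquad u_2 = \mathcal B(f,f).
$$
Suppose that $zf$ has a local solution in $\mathcal E_0$ for every $z \in [-1,1]$. By Theorem \ref{Thm2} this solution is $u^z$. Hence the closed sets
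$$
  Z_n = \Bigl\{ z \in [-1,1] : \sup_{0 \le t \le 1/n}\norm{u^z(t)}_{\mathcal E_0} \le n \Bigr\}
$$
increase to $[-1,1]$, and $\theta_n = 2-\abs{Z_n}$ tends to zero.

We use the inequalities of Remez and Markov \cite[Chapter 5]{BE}. Together they say that if a real polynomial $p$ of degree at most $k$ is bounded by $1$ on a subset of $[-1,1]$ of measure $2-\theta \ge 1$, then
$$
  \abs{p''(0)} \le k^4e^{5k\sqrt\theta}.
$$
Truncate the series for $P_\lambda u^z(t)$ at a degree $k \le C\log(2\lambda)$, chosen so that the remainder has norm at most $1$ in $\mathcal E_0$ for $\abs{z} \le 1$. Here $C$ does not depend on $n$. For $t \le 1/n$, the truncated series has norm at most $n+1$ on $Z_n$. Composing it with real linear functionals, we obtain
$$
  \sup_{0 \le t \le 1/n}\norm{P_\lambda u_2(t)}_{\mathcal E_0} \lesssim n\log^4(2\lambda) \, (2\lambda)^{5C\sqrt{\theta_n}}.
$$
If $n$ is so large that $5C\sqrt{\theta_n}<\eta$, this contradicts \eqref{Bad}. Consequently, for some $z \in [-1,1]$, the data $zf$ have no local solution in $\mathcal E_0$. This proves Theorem \ref{Thm3}.

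\end{document}
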